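\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\Mor}{Mor}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\rp{\mathfrak{r}}
\def\tf{\mathfrak{t}}
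\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\def\Z{\mathcal{Z}}
\def\OO{\mathcal{O}}
\def\V{\mathcal{V}}
\def\rr{\mathcal{R}}
\def\x{\underline{x}}
\def\y{\underline{y}}
\def\T{\underline{T}}
\def\h{\underline{h}}
\def\el{\underline{\ell}}
\def\wt{\widetilde}
\def\bw{{\textstyle\bigwedge}}

\title[On Rees Algebras over Hypersurface Rings]{On Rees Algebras of Ideals and Modules with Any Number of Generators over Hypersurface Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Rees algebras of linearly presented modules of projective dimension one satisfying $G_d$ over $d$-dimensional hypersurface rings, with no restriction on the number of generators. We determine exactly when Jacobian dual iterations generate the defining ideal. In that case we find a minimal generating set and the depth. We characterize Cohen-Macaulayness over complete intersections of any codimension. Finally, we show that for codimension 2 perfect ideals with $d+2$ generators the relation type can be doubly exponential in $d$.
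\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite module with a rank over a Noetherian ring $R$. Its Rees algebra $\rr(E)$ is the quotient of $\sym(E)$ by its $R$-torsion. For an ideal $I$ of positive grade this is the ring $R[It]$, which defines the blowup along $V(I)$. A choice of $n$ generators of $E$ gives a presentation $\rr(E)\cong R[T_1,\ldots,T_n]/\J$. The problem is to find generators of the \textit{defining ideal} $\J$. The largest $\T$-degree of a minimal generator is the \textit{relation type} $\rt(E)$.

Suppose that $\dim R=d$ and that $E$ has rank $e$, has projective dimension one, and satisfies $G_d$. The case $e=1$ is that of perfect ideals of grade 2. For linear presentations over a polynomial ring, $\J$ was found for every $n$ by Morey and Ulrich \cite{MU} for ideals, and by Simis, Ulrich, and Vasconcelos \cite{SUV} for modules. If one column of the presentation has higher degree, $\J$ was found by Kustin, Polini, and Ulrich \cite{KPU1} for ideals with $d=2$. For $n=d+e$ it was found by Boswell and Mukundan \cite{BM} and by Costantini \cite{Co}, who used iterated Jacobian duals.

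Weaver \cite{W1} considered linear presentations $\varphi$ over a hypersurface ring of degree $m$. Assuming that $n=d+e$ and that $I_1(\varphi)$ is the homogeneous maximal ideal, he proved that $m$ iterations of a modified Jacobian dual generate $\J$. He also showed that $\rr(E)$ is almost Cohen-Macaulay, but not Cohen-Macaulay, if $m\geq2$. In \cite{W2} he studied complete intersections of two quadrics, again with $n=d+e$. This value of $n$ is the first for which $E$ is not of linear type, and it makes $\sym(E)$ a complete intersection. For larger $n$, the papers \cite{BM,W1} give a sufficient condition for the iterations to succeed, namely that a certain symbolic power be an ordinary power. They leave open when the iterations do succeed, and it is observed in \cite{BM} that they can fail.

We remove the restrictions on $n$ and on $I_1(\varphi)$. The first result, which combines Theorems \ref{criterion} and \ref{main}, gives the exact range of the method.

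\begin{theorem}\label{intro1}
Let $R=k[x_1,\ldots,x_{d+1}]/(f)$, where $d\geq2$ and $f$ is a form of degree $m\geq2$. Let $E$ be an $R$-module of rank $e$ and projective dimension one, minimally generated by $n\geq d+e$ elements, with a linear presentation matrix $\varphi$. Assume that $E$ satisfies $G_d$. Let $B$ be the Jacobian dual of $\varphi$ with respect to $x_1,\ldots,x_{d+1}$, and set $q=n-d-e$. The Jacobian dual iterations generate $\J$ if and only if
$$\hgt I_{d+2-r}(B)\geq rq+2\qquad\text{for }\ 2\leq r\leq\min\{m,d+1\}.$$
In this case $\J$ has an explicit minimal generating set, $\rt(E)=md$, and
$$\dep\rr(E)=n-1-q\min\{m,d+1\}.$$
\end{theorem}

For $q=0$ the height condition says precisely that $I_1(\varphi)$ is the maximal ideal, and we recover \cite[1.1 and 1.2]{W1}. For a general $\varphi$ presenting an ideal, it says that $q(\min\{m,d+1\}-1)\leq d-1$. Over a quadric, for instance, this covers ideals with up to $2d$ generators. If $m>d$, the iterations fail for every ideal with more than $d+1$ generators. The same criterion settles the almost linear case of \cite{BM,Co} (Corollary \ref{almostlinear}).

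The second result needs no height condition, and it holds in any codimension.

\begin{theorem}\label{intro2}
Let $R$ be a standard graded complete intersection of dimension $d\geq2$. Let $E$ be an $R$-module of rank $e$ and projective dimension one that satisfies $G_d$, is minimally generated by $n\geq d+e$ elements, and has a linear presentation matrix $\varphi$. Then $\rr(E)$ is Cohen-Macaulay if and only if $I_1(\varphi)$ is generated by $d$ elements.
\end{theorem}

This is Theorem \ref{CM}. For perfect ideals of grade 2, earlier criteria in terms of minors of $\varphi$ are due to Polini and Ulrich \cite{PU}. In the same generality, Theorem \ref{equations} expresses the generators of $\J$ and the depth of $\rr(E)$ through the kernels and cokernels of finitely many explicit matrices over $k[T_1,\ldots,T_n]$.

One would like to replace these kernels by closed formulas for every $n$, or at least to keep the bound $\rt(E)\leq md$. The last result shows that this bound fails as soon as one more generator is allowed.

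\begin{theorem}\label{intro3}
Let $k$ be infinite. There is an $\varepsilon>0$ with the following property. For every large $d$ and every form $f\in k[x_1,\ldots,x_{d+1}]$ of degree at least $2$, the ring $k[x_1,\ldots,x_{d+1}]/(f)$ has a linearly presented perfect ideal $I$ of grade 2 such that $I$ satisfies $G_d$, $I_1(\varphi)$ is the homogeneous maximal ideal, $\mu(I)=d+2$, and
$$\rt(I)\geq2^{2^{\varepsilon d}}.$$
\end{theorem}

In fact, the syzygies of an arbitrary homogeneous ideal can be encoded in the equations of such a Rees algebra (Theorem \ref{universal}). For fixed $\deg f$, the doubly exponential order of growth is optimal.

The paper is arranged as follows. Section \ref{prelims} fixes notation and gives the version of Jouanolou's Morley forms that we need. Section \ref{cisec} treats complete intersection rings and proves Theorem \ref{intro2}. In Section \ref{itsec} we show that the iterations always succeed for a generic Jacobian dual, and we measure their failure after specialization by a Tor module. Section \ref{hypsec} applies this to Rees algebras, and Section \ref{rtsec} proves Theorem \ref{intro3}.

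\section{Notation and Preliminaries}\label{prelims}

Throughout, $k$ is a field of any characteristic, and
$$S=k[x_1,\ldots,x_N],\qquad U=k[T_1,\ldots,T_n],\qquad P=S\otimes_kU.$$
We write $\m=(\x)$ and $\tf=(\T)$, and we set $\deg x_i=(1,0)$ and $\deg T_i=(0,1)$. For a bigraded $P$-module $M$, the $U$-module $M_i$ is its part of $\x$-degree $i$. The zero module has infinite depth.

\subsection{Rees Algebras of Modules}

\begin{setting}\label{setting}
Let $R=S/(f_1,\ldots,f_c)$, where $c\geq0$ and $f_1,\ldots,f_c$ is a regular sequence of forms of degrees $m_1,\ldots,m_c\geq2$. Assume that $d=\dim R=N-c\geq2$. Let $E$ be an $R$-module with a resolution
$$0\longrightarrow R^s\overset{\varphi}{\longrightarrow}R^n\longrightarrow E\longrightarrow0,$$
where $\varphi$ has linear entries, and let $e=n-s$. Assume that $q=s-d\geq0$ and that $E$ satisfies $G_d$, that is,
\begin{equation}\label{Gd}
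\hgt I_{s-t+1}(\varphi)\geq t+1\qquad\text{for }1\leq t\leq d-1.
\end{equation}
Let $\psi$ be the linear matrix over $S$ that lifts $\varphi$. The \textit{Jacobian dual} $B$ is the $N\times s$ linear matrix over $U$ with
$$[\ell_1\ldots\ell_s]=\T\cdot\psi=\x\cdot B.$$
Set $\LL=(\ell_1,\ldots,\ell_s,f_1,\ldots,f_c)\subset P$ and $\A=\LL:\m^\infty$.
\end{setting}

Here $\dim\rr(E)=d+e=n-q$ \cite[2.2]{SUV}. The case $t=d-1$ of \eqref{Gd} shows that $I_1(\varphi)$ has height $d$.

A sequence $\h$ of bihomogeneous elements of $\m P$ will be called \textit{regular off $\m$} if the Koszul homology $H_p(\h;P)$ is $\m$-torsion for all $p>0$.

\begin{lemma}\label{sat}
In Setting \ref{setting}, the sequence $\ell_1,\ldots,\ell_s,f_1,\ldots,f_c$ is regular off $\m$, and $\rr(E)\cong P/\A$. Thus $\J=\A/(f_1,\ldots,f_c)$.
\end{lemma}

\begin{proof}
Let $\p\neq\m R$ be a prime of $R$. By \eqref{Gd}, $E_\p$ satisfies $G_\infty$. Since $R_\p$ is Cohen-Macaulay and $\pd E_\p\leq1$, the ring $\sym(E_\p)$ is torsion-free over $R_\p$ and is defined by the regular sequence $\el$; see \cite[Propositions 3 and 4]{Av} or \cite[1.1]{Hu}. This gives the first claim and shows that the torsion of $\sym(E)=P/\LL$ is $\m$-torsion. Conversely, $\m$-torsion is $R$-torsion because $\dep R>0$.
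\end{proof}

\subsection{Morley Forms}

Let $\y=y_1,\ldots,y_N$ be new variables, and set
$$D=\bigoplus_{j\geq0}D_j,\qquad D_j=\Hom_U(U[\y]_j,U).$$
The ring $U[\y]$ acts on $D$ by $(a\lambda)(b)=\lambda(ab)$. We place $D_j$ in $\x$-degree $-N-j$, so that $D\cong H^N_\m(P)$ when $\y$ is identified with $\x$. We extend each $\lambda\in D_j$ by zero in the other degrees, and then $P$-linearly to a map $U[\x,\y]\to P$.

Let $\h=h_1,\ldots,h_b$ be bihomogeneous elements of $\m P$. We write $K(\h;D)$ for the Koszul complex of $\h(\y)$ on $D$. In each $\x$-degree this is a complex of finite free $U$-modules. Choose an $N\times b$ matrix $G$ over $U[\x,\y]$, homogeneous along each column, with
$$\h(\x)-\h(\y)=(\x-\y)\cdot G.$$
For a set $\tau$ of columns, $G_\tau$ denotes the corresponding submatrix. Define
$$\Mor\colon K_N(\h;D)\longrightarrow P,\qquad\sum_{|\tau|=N}e_\tau\otimes\lambda_\tau\longmapsto\sum_\tau\lambda_\tau(\det G_\tau).$$
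This construction is Jouanolou's \cite{Jo1,Jo2}. For its use with Rees algebras see \cite{KPU2,CPU,W2}. We include a proof of the form we need, in which $\h$ need not be a regular sequence.

\begin{proposition}\label{morley}
If $\h$ is regular off $\m$, then for each $p\geq0$ there is an isomorphism
$$H_{N+p}(\h;D)\cong H^0_\m\big(H_p(\h;P)\big)$$
of $U$-modules that preserves $\x$-degrees. For $p=0$ it is induced by $\Mor$. In particular, $H_p(\h;D)_i=0$ for $p\geq N$ and $i<0$.
\end{proposition}

\begin{proof}
Let $M$ be a $P$-module, and let $\{\lambda_\alpha\}$ be the basis of $D$ dual to the monomials $y^\alpha$. A finite sum $\sum\lambda_\alpha\otimes u_\alpha\in D\otimes_UM$ is killed by all $x_i-y_i$ exactly when $u_\alpha=x^\alpha u_0$ for all $\alpha$. Taking $u_0$ therefore gives
\begin{equation}\label{top}
H_N(\x-\y;D\otimes_UM)\cong H^0_\m(M).
\end{equation}
If a power of $\m$ kills $M$, then $H_a(\x-\y;D\otimes_UM)=0$ for $a<N$. Indeed, by filtering $M$ we may assume that $\m M=0$. The complex is then $K(\y;D)\otimes_UM$, up to sign, and $K(\y;D)$ is homotopy equivalent over $U$ to a copy of $U$ in homological degree $N$.

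Let $C$ be the Koszul complex of $\h(\x),\x-\y$ on $D\otimes_UP$. In the spectral sequence
$$H_a\big(\x-\y;D\otimes_UH_p(\h;P)\big)\Longrightarrow H_{a+p}(C),$$
only the terms with $p=0$ or $a=N$ can be nonzero. Hence it degenerates, and $H_{N+p}(C)\cong H^0_\m(H_p(\h;P))$ by \eqref{top}.

Let $\xi_i$ be the Koszul generator belonging to $x_i-y_i$. The substitution $e_a\mapsto e_a-\sum_iG_{ia}\xi_i$ is an isomorphism from the Koszul complex of $\h(\y),\x-\y$ on $D\otimes_UP$ onto $C$. Since $D\otimes_UP$ is the module of polynomials in $\x-\y$ with coefficients in $D$, the inclusion of $K(\h;D)$ in the former complex is a quasi-isomorphism. This proves the first claim. The image in $C$ of a cycle $\sum e_\tau\otimes\lambda_\tau$ has coefficient $(-1)^N\sum\det G_\tau\cdot(\lambda_\tau\otimes1)$ at $\xi_1\cdots\xi_N$. Under \eqref{top} this goes to $(-1)^N\sum\lambda_\tau(\det G_\tau)$.
\end{proof}

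\begin{remark}\label{fiber}
Let $\el=\x\cdot B$ for a matrix $B$ over $U$, and let $\rp$ be a prime of $U$ with residue field $\kappa$. The complex $K(\el;D)\otimes_U\kappa$ is the graded dual of the cohomological Koszul complex of $\el$ on $\kappa[\y]$. It is therefore exact in all homological degrees less than the rank of $B$ over $\kappa$.
\end{remark}

\subsection{Specialization}

\begin{lemma}\label{spec}
Let $\wt U\to U$ be a graded surjection of standard graded polynomial rings, and let $M$ be a finite graded $\wt U$-module. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Tor_1^{\wt U}(M,U)=0$.
\item $\Tor_i^{\wt U}(M,U)=0$ for all $i>0$.
\item $\pd M_{\wt\rp}\leq\hgt\rp$ for every prime $\rp$ of $U$, where $\wt\rp$ is the preimage of $\rp$.
\end{enumerate}
\end{lemma}

\begin{proof}
These Tor modules are the Koszul homology of $M$ with respect to a sequence of linear forms, so (i) implies (ii). Under (ii), a minimal resolution of $M_{\wt\rp}$ specializes to a minimal resolution over $U_\rp$, which gives (iii). Assume (iii), and suppose that $\rp$ is minimal in the support of $\bigoplus_{i>0}\Tor_i^{\wt U}(M,U)$. The minimal resolution of $M_{\wt\rp}$ specializes to a free complex of length at most $\dep U_\rp$ whose higher homology has finite length. This complex is acyclic by the acyclicity lemma of Peskine and Szpiro \cite[1.4.24]{BH}, a contradiction.
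\end{proof}

\section{Modules over Complete Intersection Rings}\label{cisec}

\begin{notation}\label{notW}
In Setting \ref{setting}, let $\delta=\sum(m_i-1)$ and $K=K(\el,f_1,\ldots,f_c;D)$. Let $\Z^{[i]}$ and $W^{[i]}$ be the kernel and the cokernel of $[K_N]_i\to[K_{N-1}]_i$.
\end{notation}

\begin{theorem}\label{equations}
In Setting \ref{setting}, the following hold.
\begin{enumerate}[(a)]
\item The ideal $\A$ is generated by $\LL$ and the elements $\Mor(z)$, where $z$ runs through generators of the $U$-modules $\Z^{[0]},\ldots,\Z^{[\delta]}$.
\item $\dep\rr(E)=\min\big\{d+e,\ 1+\dep_UW^{[0]},\ \ldots,\ 1+\dep_UW^{[\delta-1]}\big\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $K_p$ lives in $\x$-degrees at most $p+\delta-N$. Hence $\Z^{[i]}=0$ for $i>\delta$ and $W^{[i]}=0$ for $i\geq\delta$. Part (a) now follows from Lemma \ref{sat} and Proposition \ref{morley}.

For (b), let $K'$ be the Koszul complex of the same sequence on $P$. The kernel of $K'\to\rr(E)$ has $\m$-torsion cohomology, which lies in cohomological degrees at most $0$. Since $H^0_\m(\rr(E))=0$, it follows that $\mathbf R\Gamma_\m(\rr(E))$ is the truncation of $\mathbf R\Gamma_\m(K')$ to degrees at least $1$. Now $\mathbf R\Gamma_\m(K')$ is $K$, with $K_p$ in cohomological degree $N-p$. So $\mathbf R\Gamma_\m(\rr(E))_i$ is represented by
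$$W^{[i]}\longrightarrow[K_{N-2}]_i\longrightarrow\cdots\longrightarrow[K_0]_i,$$
with $W^{[i]}$ in degree $1$. Apply $\mathbf R\Gamma_\tf$. The free modules contribute only in degrees at least $n+2$, so
$$H^p_{\m+\tf}(\rr(E))_i\cong H^{p-1}_\tf(W^{[i]})\qquad\text{for all }p\leq n\text{ and all }i\in\mathbb Z.$$
For $i<0$, Proposition \ref{morley} shows that $[K_{s+c}]_i\to\cdots\to[K_{N-1}]_i$ is a free resolution of $W^{[i]}$ of length at most $q+1$. Thus $1+\dep W^{[i]}\geq n-q=d+e$ for $i<0$. As $\dim\rr(E)=d+e\leq n$, the formula follows.
\end{proof}

For $c=0$ this says that $\A=\LL+I_d(B)$ and that $\rr(E)$ is Cohen-Macaulay, as in \cite{MU} and \cite[4.11]{SUV}. For $c>0$ we need a height estimate.

\begin{proposition}\label{height}
In Setting \ref{setting}, if $\mu(I_1(\varphi))>d$, then $\hgt I_d(B)\geq q+2$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. The inequalities \eqref{Gd} also hold for $\psi$, and they survive restriction to a general $\mathbb P^d\subset\mathbb P^{N-1}$. This restriction replaces the rows of $B$ by $d+1$ linear combinations of them, so it can only shrink $I_d(B)$. We may therefore assume that $N=d+1$ and that the entries of $\psi$ span $S_1$.

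Let $Z\subset\mathbb P^d\times\mathbb A^n$ be the zero set of $\el$, and let $\pi\colon Z\to\mathbb A^n$ be the projection. Every component of $Z$ has dimension at least $d+n-s=d+e$. The fiber of $Z$ over $v\in\mathbb P^d$ is the linear space $L_v=\{\T:\T\cdot\psi(v)=0\}$. The set $\Sigma_t$ where $\dim L_v\geq e+t$ has dimension at most $d-t-1$ for $1\leq t\leq d-1$. In particular, $\Sigma_{d-1}$ is finite, and the part of $Z$ over $\Sigma_1\setminus\Sigma_{d-1}$ has dimension less than $d+e$. So the components of $Z$ are the closure $Z_0$ of the vector bundle over $\mathbb P^d\setminus\Sigma_1$, which has dimension $d+e$, and possibly some sets $\{v\}\times L_v$.

Suppose that $V(I_d(B))$ has a component $Y$ of dimension at least $n-q-1=d+e-1$. Over a dense open subset of $Y$, the map $\pi$ is a projective bundle with fibers of positive dimension. The closure of this bundle has dimension at least $d+e$ and lies in no $\{v\}\times L_v$, so it equals $Z_0$. Hence $Y=\pi(Z_0)$ and $\dim Y=d+e-1$.

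By the Eagon-Northcott bound \cite[2.1]{BV}, every component of $\pi(Z)=V(I_{d+1}(B))$ has dimension at least $n-q=d+e$. A component containing $Y$ must therefore be some $L_v$. Since $\psi(v)\neq0$, there is a nonzero $a\in k^n$ such that $\T\cdot a$ vanishes on $L_v$, hence on $Y$, and hence on $L_{v'}$ for general $v'$. So $a$ lies in the column space of $\psi(v')$ for general $v'$, and the class of $a$ in $\coker\psi$ is torsion. This class is nonzero because $\psi$ is linear. But $\coker\psi$ is torsion-free, since $\hgt I_s(\psi)\geq2$. This is a contradiction.
\end{proof}

\begin{theorem}\label{CM}
In Setting \ref{setting}, $\rr(E)$ is Cohen-Macaulay if and only if $\mu(I_1(\varphi))=d$. In this case $\A=\LL+I_d(B)$. Otherwise,
$$\dep\rr(E)\leq n+1-\hgt I_d(B)<d+e.$$
\end{theorem}

\begin{proof}
Suppose that $I_1(\varphi)$ is generated by $d$ linear forms. They are a system of parameters, so $R$ is finite and free over the polynomial ring $S_0$ that they generate. We have $E=E_0\otimes_{S_0}R$, where $E_0$ is as in Setting \ref{setting} with $c=0$. Saturation commutes with this flat extension, so $\rr(E)=\rr(E_0)\otimes_{S_0}R$. Both claims then follow from the case $c=0$.

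Now suppose that $\mu(I_1(\varphi))>d$. Then $c\geq1$ and $\delta\geq1$. In $\x$-degree $\delta-1$, every basis element of $K_{N-1}$ involves the Koszul generators of all the $f_i$, together with $D_0$. Hence
$$W^{[\delta-1]}=\coker\big(\bw^dU^s\otimes D_1\longrightarrow\bw^{d-1}U^s\otimes D_0\big),$$
where the map is the differential of $K(\el;D)$. This module is nonzero, as the map has linear entries. By Remark \ref{fiber} it is supported in $V(I_d(B))$, so its depth is at most $n-\hgt I_d(B)$. Theorem \ref{equations}(b) and Proposition \ref{height} finish the proof.
\end{proof}

\section{Jacobian Dual Iterations}\label{itsec}

The next setting covers both hypersurface rings and almost linear presentations.

\begin{setting}\label{setting2}
Let $N=d+1\geq2$ and $s=d+q$ with $q\geq0$. Let $B$ be a $(d+1)\times s$ linear matrix over $U$, and set $\el=\x\cdot B$. Let $g\in P$ be nonzero and bihomogeneous of $\x$-degree $m\geq1$. Assume that $\el,g$ is regular off $\m$. Set $\LL=(\el,g)$ and $\A=\LL:\m^\infty$.
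\end{setting}

From now on, $\sigma$ denotes a set of $d$ columns of $B$.

\begin{definition}\label{defit}
Put $g_\emptyset=g$. Suppose that $1\leq j\leq m$ and that $g_{\sigma_1\ldots\sigma_{j-1}}$ has been defined. Choose a bihomogeneous column $C$ with $\x\cdot C=g_{\sigma_1\ldots\sigma_{j-1}}$, and set
$$g_{\sigma_1\ldots\sigma_j}=\det[\,B_{\sigma_j}\,|\,C\,].$$
This element has $\x$-degree $m-j$. The \textit{ideal of Jacobian dual iterations} is
$$\I=\LL+I_{d+1}(B)+\big(g_{\sigma_1\ldots\sigma_j}\ :\ 1\leq j\leq m\big).$$
\end{definition}

Cramer's rule gives $\I\subset\A$. We will see in Proposition \ref{closure} that $\I$ is independent of the choices and agrees with the ideals constructed in \cite{BM,W1}.

\begin{notation}
For $j\geq1$, consider the following part of $K(\el;D)$, where $D_{-1}=0$:
$$\bw^{d+1}U^s\otimes D_j\longrightarrow\bw^dU^s\otimes D_{j-1}\overset{\partial_j}{\longrightarrow}\bw^{d-1}U^s\otimes D_{j-2}.$$
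Let $\Z_j=\ker\partial_j$ and $W_j=\coker\partial_j$, and let $\HH_j$ be the homology in the middle. These modules depend only on $B$. Let $\nabla g$ be a column with $g(\x)-g(\y)=(\x-\y)\cdot\nabla g$, chosen as for the matrix $G$ in Section \ref{prelims}.
\end{notation}

\begin{proposition}\label{strands}
In Setting \ref{setting2}, $\A_i=\LL_i$ for $i\geq m$. For $1\leq j\leq m$, the rule $\sum e_\sigma\otimes\lambda_\sigma\mapsto\sum\lambda_\sigma(\det[B_\sigma\,|\,\nabla g])$ induces an isomorphism
$$\HH_j\cong\big[\A/(\LL+I_{d+1}(B))\big]_{m-j}.$$
Moreover, $W_j$ is the cokernel of $K_N(\el,g;D)\to K_{N-1}(\el,g;D)$ in $\x$-degree $m-j$.
\end{proposition}

\begin{proof}
Let $e_g$ be the Koszul generator of $g$. In $\x$-degree $i\geq0$ we have
\begin{align*}
K_N&=\big(\bw^{d+1}U^s\otimes D_{-i}\big)\oplus\big(\bw^dU^s\wedge e_g\otimes D_{m-1-i}\big),\\
K_{N-1}&=\bw^{d-1}U^s\wedge e_g\otimes D_{m-2-i}.
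\end{align*}
The first summand of $K_N$ vanishes for $i>0$. For $i=0$ it consists of cycles, and $\Mor$ maps it onto the ideal $I_{d+1}(B)$ of $U$. The quotient of $H_N(\el,g;D)_i$ by the image of this summand is $\HH_{m-i}$ if $i<m$, and it is zero otherwise. Since $\m I_{d+1}(B)\subset\LL$, the claims follow from Proposition \ref{morley}.
\end{proof}

\subsection{The Generic Case}

\begin{notation}\label{generic}
Let $X$ be a $(d+1)\times s$ matrix of new variables of degree $(0,1)$. Set $\wt U=U[X]$ and $\wt P=P[X]$. A tilde marks the objects formed from $X$ and $g$ in place of $B$ and $g$. Let $A=\wt U/I_{d+1}(X)$. Put $\Delta_i^\sigma=\det[X_\sigma\,|\,e_i]$, where $e_i$ is the $i$th unit column, and let $\p$ be the ideal of $A$ generated by all $\Delta^\sigma_{d+1}$. A prime of $\wt U$ has \textit{corank} $r$ if $X$ has rank $d+1-r$ over its residue field.
\end{notation}

The ring $A$ is a normal Cohen-Macaulay domain, and $\hgt I_{d+2-r}(X)=r(r+q-1)$ \cite{BV}. After inverting any $x_i$, the forms $\wt\el=\x\cdot X$ can replace the $i$th row of $X$ as variables. Hence $\wt\el$ and $\wt\el,g$ are regular off $\m$, and Setting \ref{setting2} applies to $X$ and $g$. Moreover, $\wt\el$ defines a vector bundle over $\mathbb P^d_U$, so $(\wt\el):\m^\infty$ is prime. By Proposition \ref{morley}, this prime is $(\wt\el)+I_{d+1}(X)$. Thus
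$$Q=\wt P/\big((\wt\el)+I_{d+1}(X)\big)=\sym_A(A\otimes\coker X)$$
is a domain. The elements $g$ and $x_i$ are nonzero in $Q$, as one sees by setting $X=0$. Cramer's rule gives the following identities in $Q$, for any column $C$:
\begin{equation}\label{cramer}
x_i\det[X_\sigma\,|\,C]=\Delta_i^\sigma\,(\x\cdot C),\qquad x_i\Delta_{i'}^\sigma=x_{i'}\Delta_i^\sigma.
\end{equation}

The powers of $\p$ are well studied; see \cite[Chapter 9]{BV}. We derive the facts we need by the geometric technique of Kempf, Lascoux, and Weyman \cite[Chapter 5]{We}.

\begin{lemma}\label{powers}
Let $j\geq1$. At a prime of $\wt U$ of corank $r\geq1$, the $\wt U$-module $\p^j$ has projective dimension $q\min\{j,r\}$. Furthermore, $\p^j$ is a divisorial ideal of $A$.
\end{lemma}

\begin{proof}
We first show that the minimal graded resolution of $\p^j$ has length $q\min\{j,d+1\}$, allowing $d=0$. We may work over $k[X]$. The case $q=0$ is clear, so let $q\geq1$.

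View $X$ as a map $k^s\to V=k^{d+1}$. Let $\mathbb G$ be the Grassmannian of $q$-dimensional subspaces of $k^s$, with tautological subbundle $\V$ and $\OO(1)=\det\V^*$. The pairs $(\V,X)$ with $X\V=0$ form a vector bundle $Z'$ over $\mathbb G$, and $Z'$ is birational to $V(I_{d+1}(X))$. The sheaf $\OO_{Z'}(j)$ has a Koszul resolution with terms
$$\bw^a(\V\otimes V^*)(j)\otimes k[X](-a).$$
By the Cauchy filtration \cite[III.2.4]{ABW}, $\bw^a(\V\otimes V^*)$ is filtered by nonzero direct sums of copies of the Schur bundles $\mathbb S_\lambda\V$. Here $\lambda$ runs through the partitions of $a$ with at most $q$ parts and with $\lambda_1\leq d+1$. We have $(\mathbb S_\lambda\V)(j)=\mathbb S_\eta(\V^*)$, where $\eta=(j-\lambda_q,\ldots,j-\lambda_1)$.

By Kempf's vanishing theorem \cite[II.4.5]{Ja}, the bundle $\mathbb S_\eta(\V^*)$ has the same cohomology as the line bundle $\bigotimes_i(\V_i/\V_{i-1})^{-\eta_i}$ on the variety of flags $\V_1\subset\cdots\subset\V_q\subset k^s$. If $\lambda_1\leq j$, the same theorem shows that this line bundle has nonzero sections and no higher cohomology. If $\lambda_1>j$, then $-d\leq\eta_q<0$. The map forgetting $\V_q$ has fibers $\mathbb P^d$, on which the line bundle restricts to $\OO(\eta_q)$. So in this case all cohomology vanishes.

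It follows that $\bw^a(\V\otimes V^*)(j)$ has no higher cohomology, and that it has nonzero sections exactly when $0\leq a\leq q\min\{j,d+1\}$. Taking sections of the Koszul resolution gives a linear resolution of $\Gamma=H^0(Z',\OO(j))$ of length $q\min\{j,d+1\}$. The module $\Gamma$ is torsion-free of rank one over $k[X]/I_{d+1}(X)$. It is generated by $H^0(\mathbb G,\OO(j))$, that is, by the monomials of degree $j$ in the Pl\"ucker coordinates. At the generic point of $Z'$, the space $\V$ is the kernel of the first $d$ rows of $X$, so its Pl\"ucker coordinates are the $\pm\Delta^\sigma_{d+1}$. Hence $\Gamma\cong\p^j$, which proves the claim.

Now take a prime of corank $r\geq1$. By \eqref{cramer}, permuting the rows of $X$ does not change the isomorphism class of $\p^j$. So we may assume that the upper left minor of size $d+1-r$ is a unit at this prime. After inverting this minor, the Schur complement is a generic $r\times(r-1+q)$ matrix whose entries lie in the prime. The ideals $I_{d+1}(X)$ and $\p$ become the corresponding ideals of this smaller matrix. The claim, with $r-1$ in place of $d$, gives projective dimension $q\min\{j,r\}$.

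Thus $\p^j$ is maximal Cohen-Macaulay at the primes of corank one. At a prime of corank $r\geq2$ it has depth at least $r(r+q-1)-qr\geq2$. So it satisfies Serre's condition $S_2$ and is divisorial.
\end{proof}

The idea of describing $\A$ by a divisorial ideal is taken from \cite{KPU1,BM,W1}.

\begin{proposition}\label{genericcase}
We have $\wt\A=\wt\I$, for any choices in Definition \ref{defit}. For $1\leq j\leq m$ there is an isomorphism $\wt\HH_j\cong\p^j$ under which $\wt g_{\sigma_1\ldots\sigma_j}$ corresponds to $\Delta_{d+1}^{\sigma_1}\cdots\Delta_{d+1}^{\sigma_j}$.
\end{proposition}

\begin{proof}
By \eqref{cramer} and induction, in the fraction field of $Q$ we have
$$\wt g_{\sigma_1\ldots\sigma_j}=g\,x_{d+1}^{-j}\,\Delta_{d+1}^{\sigma_1}\cdots\Delta_{d+1}^{\sigma_j}.$$
By Proposition \ref{strands}, it suffices to show that every $u\in[\wt\A Q]_{m-j}$ lies in $g\,x_{d+1}^{-j}\p^j$.

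Let $\rp$ be a prime of $A$ of height one. Since $I_d(X)A$ has height $q+2$, the module $A_\rp\otimes\coker X$ is free of rank one. So $Q_\rp=A_\rp[\xi]$ and $x_i=c_i\xi$, where the $c_i$ generate the unit ideal of $A_\rp$. By \eqref{cramer}, $\Delta_i^\sigma=c_ib_\sigma$ for some $b_\sigma\in A_\rp$. Some $b_\sigma$ is a unit, because $I_d(X)A\not\subset\rp$. Hence $\p A_\rp=(c_{d+1})$.

A power of $\xi$ multiplies $u$ into $gQ_\rp$, so $u/g\in A_\rp\xi^{-j}$. Therefore
$$u\,x_{d+1}^j/g\in c_{d+1}^jA_\rp=\p^jA_\rp.$$
This holds for every $\rp$ of height one, and $\p^j$ is divisorial. So $u\,x_{d+1}^j/g\in\p^j$.
\end{proof}

\begin{proposition}\label{pdW}
Let $2\leq j\leq m$. The module $\wt W_j$ is free at the primes of corank at most one. At a prime of corank $r\geq2$ it has projective dimension $q\min\{j,r\}+2$.
\end{proposition}

\begin{proof}
At a prime of corank at most one, Remark \ref{fiber} shows that each graded strand of $K(\wt\el;D)$ is split exact in homological degrees below $d$. So $\wt W_j$ is free there. Now localize at a prime of corank $r\geq2$.

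Suppose that $q\geq1$. The strand containing $\partial_j$ has $\x$-degree $-j$. By Proposition \ref{morley} it is exact in homological degrees $d+1,\ldots,s$. So the kernel of $\wt\Z_j\to\wt\HH_j$ has projective dimension at most $q-1$. On the other hand, $\pd\wt\HH_j=q\min\{j,r\}>q$ by Lemma \ref{powers} and Proposition \ref{genericcase}. Hence $\pd\wt\Z_j=q\min\{j,r\}>0$. As $\wt\Z_j$ is a second syzygy of $\wt W_j$, the claim follows.

Suppose that $q=0$. Then there is only one $\sigma$, and $\wt\Z_j=\wt\HH_j$ is free of rank one. Evaluation at $\y=(\Delta_1^\sigma,\ldots,\Delta_{d+1}^\sigma)$ is an element of $\wt\Z_j$. Its coordinates generate $I_d(X)^{j-1}$, which has height two, so this element generates $\wt\Z_j$. These coordinates lie in our prime. Therefore $\wt\Z_j$ is not a direct summand of the source of $\partial_j$, and $\pd\wt W_j=2$.
\end{proof}

\subsection{The Criterion}

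We now specialize by the map $\wt P\to P$ with $X\mapsto B$. Its kernel $\mathfrak a$ is generated in $\x$-degree zero, so $\mathfrak a\cap\m\wt P=\m\mathfrak a$. Consequently:
\begin{equation}\label{lift}
\text{if $\wt u\in\m\wt P$ maps to $\x\cdot C$, then $C$ has a lift $\wt C$ with $\x\cdot\wt C=\wt u$.}
\end{equation}
The lift can be taken bihomogeneous if $\wt u$ and $C$ are. So all choices in Definition \ref{defit} lift, and $\I$ is the image of $\wt\I=\wt\A$. In particular, $\I$ does not depend on the choices.

\begin{proposition}\label{closure}
The ideal $\I$ is the smallest ideal $\mathfrak b\supset\LL$ of $P$ with the following property: if $C$ is a square matrix of size $d+1$ and the entries of $\x\cdot C$ lie in $\mathfrak b$, then $\det C\in\mathfrak b$.
\end{proposition}

\begin{proof}
Any such $\mathfrak b$ contains $\I$. Conversely, suppose that the entries of $\x\cdot C$ lie in $\I$. They lift to elements of $\wt\A\cap\m\wt P$. By \eqref{lift}, $C$ has a lift $\wt C$ such that $\x\cdot\wt C$ has entries in $\wt\A$. Then $\m\det\wt C\subset\wt\A$. As $\wt\A$ is saturated, $\det\wt C\in\wt\A$, and so $\det C\in\I$.
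\end{proof}

\begin{remark}
The iterated Jacobian duals of \cite[Section 4]{BM} and both algorithms of \cite[Section 4]{W1} only adjoin determinants of this kind, so they never leave $\I$. Their ideals are independent of choices, as shown there, and after $m$ steps they contain the generators of Definition \ref{defit}. Hence all three procedures yield exactly $\I$.
\end{remark}

\begin{theorem}\label{criterion}
In Setting \ref{setting2}, $[\A/\I]_{m-j}\cong\Tor_1^{\wt U}(\wt W_j,U)$ for $1\leq j\leq m$. Moreover, $\A=\I$ if and only if
\begin{equation}\label{H}
\hgt I_{d+2-r}(B)\geq rq+2\qquad\text{for }\ 2\leq r\leq\min\{m,d+1\}.\tag{H}
\end{equation}
In this case, $\HH_j\cong\p^j\otimes_{\wt U}U$ for $1\leq j\leq m$, and $\pd_UW_j=q\min\{j,d+1\}+2$ for $2\leq j\leq m$.
\end{theorem}

\begin{proof}
Extend $\wt\partial_j$ to a free resolution of $\wt W_j$ and tensor with $U$. This gives an exact sequence
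$$\wt\Z_j\otimes_{\wt U}U\longrightarrow\Z_j\longrightarrow\Tor_1^{\wt U}(\wt W_j,U)\longrightarrow0.$$
The image of the first map contains the boundaries. The map of Proposition \ref{strands} commutes with specialization, and $\wt\A$ specializes onto $\I$. So this image corresponds to $[\I/(\LL+I_{d+1}(B))]_{m-j}$, which proves the first claim.

We have $\wt W_1=0$. By Lemma \ref{spec} and Proposition \ref{pdW}, the equality $\A=\I$ is therefore equivalent to the following condition: whenever $2\leq j\leq m$ and $B$ has rank $d+1-r$ at a prime $\rp$ of $U$ with $r\geq2$, one has $\hgt\rp\geq q\min\{j,r\}+2$. The case $j=m$ implies the others. Since $B$ has rank at most $d+1-r$ at $\rp$ exactly when $\rp\supset I_{d+2-r}(B)$, this condition is \eqref{H}.

Under \eqref{H}, all higher Tor modules vanish by Lemma \ref{spec}. So $\Z_j=\wt\Z_j\otimes U$, and hence $\HH_j=\wt\HH_j\otimes U$. Also, the minimal graded resolution of $\wt W_j$ specializes to that of $W_j$. Its length is given by Proposition \ref{pdW} with $r=d+1$.
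\end{proof}

\section{Ideals and Modules over Hypersurface Rings}\label{hypsec}

We return to Setting \ref{setting} with $c=1$, writing $f=f_1$ and $m=m_1\geq2$. By Lemma \ref{sat}, Setting \ref{setting2} applies with $g=f$. With no further hypothesis, Proposition \ref{strands} and Theorem \ref{equations} give
\begin{align}
\A&=\LL+I_{d+1}(B)+\Big(\sum_\sigma\lambda_\sigma\big(\det[B_\sigma\,|\,\nabla f]\big)\ :\ (\lambda_\sigma)\in\Z_j,\ 1\leq j\leq m\Big),\label{allequations}\\
\dep\rr(E)&=\min\big\{d+e,\ 1+\dep W_2,\ \ldots,\ 1+\dep W_m\big\}.\label{alldepth}
\end{align}
Under \eqref{H}, both formulas become explicit. We write $\sigma\leq\sigma'$ if this inequality holds entrywise when the two sets are listed in increasing order.

\begin{theorem}\label{main}
In Setting \ref{setting} with $c=1$, the Jacobian dual iterations generate $\J$ if and only if \eqref{H} holds. In this case:
\begin{enumerate}[(a)]
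\item The ideal $\J$ is minimally generated by the images of $\ell_1,\ldots,\ell_s$, the minors of $B$ of size $d+1$, and the elements $f_{\sigma_1\ldots\sigma_j}$ with $1\leq j\leq m$ and $\sigma_1\leq\cdots\leq\sigma_j$.
\item We have $\rt(E)=md$ and
$$\mu(\J)=s+\binom{s}{d+1}+\sum_{j=1}^m\ \prod_{a=1}^d\prod_{b=1}^q\frac{j+a+b-1}{a+b-1}.$$
\item We have $\dep\rr(E)=n-1-q\min\{m,d+1\}$. In particular, $\rr(E)$ is almost Cohen-Macaulay if and only if $q=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{criterion}. Assume \eqref{H}. The products $\Delta^{\sigma_1}_{d+1}\cdots\Delta^{\sigma_j}_{d+1}$ with $\sigma_1\leq\cdots\leq\sigma_j$ are the standard monomials of degree $j$ on the Grassmannian \cite[Chapter 4]{BV}. They minimally generate $\p^j$, and their number is the double product in (b). By Proposition \ref{genericcase} and Theorem \ref{criterion}, the corresponding elements $f_{\sigma_1\ldots\sigma_j}$ minimally generate the $U$-module $[\A/(\LL+I_{d+1}(B))]_{m-j}$. So the elements in (a) generate $\J$.

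The elements $f_{\sigma_1\ldots\sigma_j}$ have bidegree $(m-j,jd)$, and these bidegrees are incomparable for different $j$. Hence none of these elements is redundant. The $\ell_i$ have bidegree $(1,1)$, and the minors have bidegree $(0,d+1)$, with $d+1<md$. It remains to see that each of these two families is linearly independent over $k$. For the $\ell_i$ this holds because $\varphi$ is injective.

For the minors we may assume that $q\geq1$. By a theorem of Bruns \cite{Br}, if an $a\times b$ matrix over a Noetherian ring has $I_{t+1}=0$ and $I_t$ proper, then $\hgt I_t\leq a+b-2t+1$. Apply this modulo a minimal prime $\rp$ of $I_{d+1}(B)$. We obtain
$$2q+2\leq\hgt I_d(B)\leq\hgt\rp+q+2.$$
So $\hgt I_{d+1}(B)=q$. The Eagon-Northcott complex is then a minimal resolution, and the minors are independent. This proves (a) and (b).

Finally, $\dep W_j=n-2-q\min\{j,d+1\}$ for $2\leq j\leq m$ by Theorem \ref{criterion}. Part (c) follows from \eqref{alldepth}.
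\end{proof}

\begin{remark}
If $q=0$, then \eqref{H} says that $\hgt I_d(B)\geq2$. By Proposition \ref{height}, this holds when $I_1(\varphi)=\m R$. Theorem \ref{main} then gives $\mu(\J)=d+m$ and $\dep\rr(E)=d+e-1$, as in \cite{W1}. If $I_1(\varphi)\neq\m R$, then for every $q$ Theorem \ref{CM} gives $\A=\LL+I_d(B)$ and shows that $\rr(E)$ is Cohen-Macaulay, so \eqref{H} fails.
\end{remark}

\begin{corollary}\label{general}
In Setting \ref{setting} with $c=1$, if the iterations generate $\J$, then
$$q\big(\min\{m,d+1\}-1\big)\leq d+e-2.$$
Conversely, let $k$ be infinite, let $e\geq1$ and $q\geq0$, and suppose that this inequality holds. Then a general linear $n\times s$ matrix $\varphi$ presents a module that satisfies $G_d$ and whose defining ideal is generated by the iterations.
\end{corollary}

\begin{proof}
The inequality says that $n\geq q\min\{m,d+1\}+2$. It follows from \eqref{H}, since no proper ideal of $U$ has height more than $n$. For general $\varphi$ we have $\hgt I_{s-t+1}(\varphi)=\min\{d,t(e+t)\}$, which gives \eqref{Gd}. The matrix $B$ is also general, so $\hgt I_{d+2-r}(B)=\min\{n,r(r+q-1)\}$. As $r(r+q-1)\geq rq+2$ for $r\geq2$, condition \eqref{H} holds.
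\end{proof}

\begin{example}
Let $d=2$, and let $I$ be presented by a general linear $4\times3$ matrix, so that $q=1$. If $m=2$, then $\J$ has $13$ minimal generators: three of bidegree $(1,1)$, three of bidegree $(1,2)$, one of bidegree $(0,3)$, and six of bidegree $(0,4)$. The Rees algebra has dimension $3$ and depth $1$. If $m\geq3$, the iterations do not generate $\J$.
\end{example}

The proof of Lemma \ref{sat} does not use the linearity of $\varphi$. So Theorem \ref{criterion} also applies when $g$ comes from a column of the presentation matrix.

\begin{corollary}\label{almostlinear}
Let $N\geq2$. Let $E$ be an $S$-module of rank $e$ and projective dimension one that satisfies $G_N$ and is minimally generated by $n\geq N+e$ elements. Assume that one column of its presentation matrix has degree $m$ and that the others are linear. Let $B$ be the Jacobian dual of the linear columns. Then the iterated Jacobian duals generate the defining ideal of $\rr(E)$ if and only if
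$$\hgt I_{N+1-r}(B)\geq r(n-N-e)+2\qquad\text{for }\ 2\leq r\leq\min\{m,N\}.$$
\end{corollary}

\section{Relation Type of Ideals with $d+2$ Generators}\label{rtsec}

We now show that the kernels $\Z_j$ in \eqref{allequations} can carry the syzygies of any homogeneous ideal, already for $e=q=1$. The construction combines two known devices. One is Valiant's encoding of polynomials by paths in a matrix \cite{Va}. The other is the packing of many forms into a single form modulo pure powers, as in McCullough's examples \cite{Mc}.

\begin{theorem}\label{universal}
Let $k$ be infinite, and let $p_1,\ldots,p_\rho\in k[z_1,\ldots,z_\nu]$ be nonzero forms of positive degree, with $\rho\geq1$. Let $l$ be the sum of $\deg M-1$ over all terms $M$ of all the $p_i$, and set $d=2\rho+3l+\nu$. Let $f\in k[x_1,\ldots,x_{d+1}]$ be any form of degree $m\geq2$, and let $R=k[\x]/(f)$. Then $R$ has a perfect ideal $I$ of grade 2 with a linear presentation matrix $\varphi$ such that:
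\begin{enumerate}[(a)]
\item $I$ satisfies $G_d$, $I_1(\varphi)=\m R$, and $\mu(I)=d+2$;
\item the syzygies of $p_1,\ldots,p_\rho$ are generated by vectors whose entries have degree at most $\eta=\max\{\rt(I),d\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $r=\rho+l$ and $N=d+1=2r+l+\nu+1$. Let $\Omega=\{\omega_1,\ldots,\omega_l\}$ be an index set. Let $U$ be the polynomial ring in the $N+1$ variables
$$\alpha,\ u_1,\ldots,u_{r-1},\quad\beta,\ v_1,\ldots,v_{r-1},\quad t_\omega\ (\omega\in\Omega),\quad t,\ z_1,\ldots,z_\nu,\quad w.$$
Let $\qq$ be the maximal ideal of the point where all $u_i,v_i,t_\omega,t$ equal $1$ and the other variables equal $0$. Put $\OO=U_\qq$.

\smallskip
\textit{Step 1: the matrix $B_0$.} We define an upper triangular $N\times N$ matrix $B_0$. Its rows and columns are indexed, in order, by $a_1,\ldots,a_r$, the set $\Omega$, $b_1,\ldots,b_r$, and $\nu+1$ further indices. Its nonzero entries are as follows.
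\begin{itemize}
\item The diagonal entries are $\alpha$ at each $a_i$, $-t_\omega$ at $\omega$, $\beta$ at each $b_i$, and $t,t+z_1,\ldots,t+z_\nu$ at the further indices.
\item The entry at $(a_i,a_{i+1})$ is $-u_i$, and the entry at $(b_i,b_{i+1})$ is $-v_i$.
\item If $p_i$ is linear, the entry at $(a_i,b_i)$ is $p_i$. Otherwise, each term $c\,z_{i_1}\cdots z_{i_j}$ of $p_i$ is given its own $j-1$ consecutive elements of $\Omega$. These form a path from $a_i$ to $b_i$, and we place the entries $cz_{i_1},z_{i_2},\ldots,z_{i_j}$ along its edges.
\item For $1\leq i\leq l$, the entry at $(a_{\rho+i},b_{\rho+i})$ is $t_{\omega_i}-t$.
\end{itemize}
For $i\leq\rho$, let $\gamma_i\in\OO$ be obtained from $p_i$ by dividing each term by the product of the $t_\omega$ on its path. Let $\gamma_{\rho+i}=t_{\omega_i}-t$.

Regard the rows of $B_0$ as relations on basis elements indexed by the columns. Over $\OO$, the rows other than $a_r,b_r$ can be solved for the basis elements other than $e_{a_1},e_{b_1}$. Eliminating the $e_\omega$ first, we obtain
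$$e_{b_{i+1}}=\beta e_{b_i}/v_i,\qquad e_{a_{i+1}}=(\alpha e_{a_i}+\gamma_ie_{b_i})/u_i.$$
So the submatrix omitting the rows $a_r,b_r$ and the columns $a_1,b_1$ is invertible over $\OO$. Its Schur complement is
\begin{equation}\label{schur}
\begin{bmatrix}\epsilon\alpha^r&h\\0&\epsilon'\beta^r\end{bmatrix},\qquad h=\sum_{i=1}^r\epsilon_i\gamma_i\,\alpha^{r-i}\beta^{i-1},
\end{equation}
where $\epsilon,\epsilon',\epsilon_i$ are Laurent monomials in the variables $u_j,v_j$.

\smallskip
\textit{Step 2: the ideal $I$.} Let $B=B_0+wC$, where $C$ is a general $N\times N$ matrix over $k$. Let $\psi_0$ be the $N\times N$ linear matrix over $k[\x]$ with Jacobian dual $B_0$. The $(N+1)\times N$ matrix $\psi$ with Jacobian dual $B$ is obtained from $\psi_0$ by appending the row $\x\cdot C$.

At any point, the corank of $B_0$ is at most the sum of the coranks of its diagonal blocks: the two bidiagonal blocks and the blocks of size one. This sum is at most the number of the $N$ independent linear forms $\alpha,u_i,\beta,v_i,t_\omega,t,t+z_i$ that vanish at the point. Hence the zero set of $\x\cdot B_0$ in $\mathbb A^N\times\mathbb A^N$ has dimension at most $N$. It follows that $\psi_0$ has corank at least $j$ on a subset of $\mathbb P^d$ of codimension at least $j$.

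At a point $\xi$ where $\psi_0$ has corank exactly $j$, the condition that $\xi\cdot C$ lie in the row space of $\psi_0(\xi)$ imposes $j$ independent linear conditions on $C$. So for general $C$ and $j\geq1$, the set where $\rk\psi\leq N-j$ has codimension at least $\min\{j+1,2j\}=j+1$.

After a general linear change of $\x$ in $\psi$, the hypersurface $V(f)$ contains no component of any of these sets. This change multiplies $B$ on the left by a constant invertible matrix, so it does not affect the graded modules $\Z_2$ and $\HH_2$. The image $\varphi$ of $\psi$ over $R$ now satisfies \eqref{Gd}. By the Hilbert-Burch theorem it presents a perfect ideal $I$ of grade 2 with $d+2$ generators. Since $C$ is invertible, $I_1(\varphi)=\m R$. This proves (a).

\smallskip
\textit{Step 3: the module $\Z_2$.} Here $s=N$. Identify $\bw^{N-1}U^N$ and $\bw^{N-2}U^N$ with the first and second exterior powers of the dual of $U^N$. Up to sign, $\partial_2$ then sends an $N\times N$ matrix $\Phi$ to the sum over $i$ of the wedge product of the $i$th rows of $B$ and $\Phi$. Therefore
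$$\Z_2=\{\Phi\ :\ B^{\mathsf T}\Phi\text{ is symmetric}\}.$$
The isomorphism of Proposition \ref{strands} takes a cycle with entries of degree $j$ to an equation of $\T$-degree $j+d$. The $U$-module $\A_{m-2}$ is generated in $\T$-degrees at most $\rt(I)$, and the boundaries are generated by matrices with linear entries. So $\Z_2$ is generated by matrices with entries of degree at most $\max\{\rt(I)-d,1\}$.

Move the rows $a_r,b_r$ and the columns $a_1,b_1$ to the end, and write $B$ and $\Phi$ in the corresponding blocks. The block $B_{11}$ has size $d-1$ and is invertible over $\OO$. Set
$$\bar B=B_{22}-B_{21}B_{11}^{-1}B_{12},\qquad\bar\Phi=\Phi_{22}-\Phi_{21}B_{11}^{-1}B_{12}.$$
Let $M_1$ and $M_2$ be the block elimination matrices with $M_1BM_2=\mathrm{diag}(1,\bar B)$. The map $\Phi\mapsto(M_1^{\mathsf T})^{-1}\Phi M_2$ identifies $(\Z_2)_\qq$ with the analogous module for $\mathrm{diag}(1,\bar B)$, and the lower right block of the image of $\Phi$ is $\bar\Phi$. Hence $\Phi\mapsto\bar\Phi$ maps $(\Z_2)_\qq$ onto the module of $2\times2$ matrices $\bar\Phi$ for which $\bar B^{\mathsf T}\bar\Phi$ is symmetric. This is the module of solutions of
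$$\bar B_{11}\bar\Phi_{12}+\bar B_{21}\bar\Phi_{22}-\bar B_{12}\bar\Phi_{11}-\bar B_{22}\bar\Phi_{21}=0.$$

Modulo $w$, the matrix $\bar B$ is \eqref{schur}. The value of $\bar B_{21}/w$ at $\qq$ is a linear function of $C$, and it equals $1$ when $C$ is the matrix unit at $(b_r,a_1)$. So $\bar B_{21}/w$ is a unit for general $C$. The entries $\bar\Phi_{11}$ therefore form the ideal
$$(\bar B_{11},\bar B_{21},\bar B_{22}):\bar B_{12}=(w,\alpha^r,\beta^r):_\OO h.$$
Multiplying by the unit $\det B_{11}$, we see that this ideal is generated by polynomials of degree at most $\max\{\rt(I)-d,1\}+d-1\leq\eta$.

\smallskip
\textit{Step 4: the syzygies.} Let $\OO_0$ be the local ring, at our point, of the polynomial ring in the variables other than $\alpha,\beta,w$. Grade $\OO_0[\alpha,\beta]$ by the degree in $\alpha,\beta$. The ideal $\mathfrak c=(\alpha^r,\beta^r):h$ of this ring is homogeneous. By Step 3, it is generated by polynomials of degree at most $\eta$ locally at the homogeneous maximal ideal. By Nakayama's lemma, their homogeneous components generate $\mathfrak c$.

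Modulo $(\alpha^r,\beta^r)$ we have
$$h\cdot\sum_ic_i\,\alpha^{i-1}\beta^{r-i}=\Big(\sum_ic_i\epsilon_i\gamma_i\Big)\alpha^{r-1}\beta^{r-1}.$$
So $\mathfrak c_{r-1}$ is the module of syzygies of $\epsilon_1\gamma_1,\ldots,\epsilon_r\gamma_r$ over $\OO_0$. This module is therefore generated by vectors of polynomials of degree at most $\eta$.

Set all $u_i,v_i,t_\omega,t$ equal to $1$ and keep the first $\rho$ coordinates. This sends such a syzygy to a syzygy of $p_1,\ldots,p_\rho$ over $k[\underline z]_{(\underline z)}$. Every syzygy of the $p_i$ arises in this way, because for $i\leq\rho$ we have
$$t^{\deg p_i-1}\gamma_i\equiv p_i\pmod{(\gamma_{\rho+1},\ldots,\gamma_r)}.$$
So the syzygies of the $p_i$ are generated, locally at $(\underline z)$, by vectors of polynomials of degree at most $\eta$. Taking homogeneous components proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
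We use the examples of Mayr and Meyer \cite{MM}, in the homogeneous form given by Bayer and Stillman \cite{BS}. There is a constant $c_0$ such that, for each $j\geq1$, some set of at most $c_0j$ homogeneous binomials of degree at most $c_0$ in at most $c_0j$ variables has a minimal syzygy of degree at least $2^{2^{j-1}}$.

For these forms, $2\rho+3l+\nu\leq c_1j$ for a constant $c_1$. Given a large $d$, take $j=\lfloor d/c_1\rfloor$, and add unused variables $z_i$ until $2\rho+3l+\nu=d$. Theorem \ref{universal} gives an ideal $I$ with
$$\max\{\rt(I),d\}\geq2^{2^{j-1}}-c_0.$$
The claim follows for any $\varepsilon<1/c_1$.
\end{proof}

\begin{remark}
For fixed $m$ and $n=d+2$, the order of growth in Theorem \ref{intro3} cannot be improved. By Hermann's bound \cite[3.2]{As}, the kernel of a linear matrix with $a$ rows in $n$ variables is generated in degrees at most $(2a)^{2^n}$. The matrices $\partial_j$ with $j\leq m$ have $2^{O(d)}$ rows. So \eqref{allequations} gives $\rt(I)\leq2^{2^{O(d)}}$.
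\end{remark}

\end{document}
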